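\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\eM}{\mathrm{e}_M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Littlewood's estimates over function fields]{Littlewood's estimates for $L$-functions are sharp over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Littlewood's estimates for $L$-functions on the $1$-line, which follow from the Riemann Hypothesis, exceed the conjectured extreme values by a factor $2$. We prove that for Hecke $L$-functions of function fields over any fixed finite field this factor cannot be removed, in either the upper or the lower estimate. The characters are unramified, and the base fields satisfy a prime number theorem with a square-root error term that does not depend on the genus. The same $L$-functions attain, with both signs and with the exact constant, the main term of the estimates of Carneiro--Chandee and Paloj\"arvi--Simoni\v{c} in a region to the left of the $1$-line. They come from characters of conductor $\tau$ which imitate the constant function, or the Liouville function, at the primes of norm up to $(\log\tau)^{2-o(1)}$.
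\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction to Hecke $L$-functions of function fields}
Fix a power $q$ of a prime $p$. Let $K$ be a function field of genus $g\geq2$ with full constant field $\F_q$. Primes are places, and $|\fp|=q^{\deg\fp}$. By a \emph{character of $K$} we mean a character $\chi$ of finite order of the divisor class group which is non-trivial on the classes of degree zero. Its $L$-function
\[
L(s,\chi)=\prod_{\fp}\left(1-\frac{\chi(\fp)}{|\fp|^{s}}\right)^{-1},\qquad s=\sigma+\ie t,
\]
is a polynomial in $q^{-s}$ of degree $2g-2$, and it has a functional equation with conductor $\tau:=q^{2g-2}$. Put
\[
\psi_K(k):=\sum_{\deg\fp\mid k}\deg\fp,\qquad
\psi(k,\chi):=\sum_{\deg\fp\mid k}\chi(\fp)^{k/\deg\fp}\deg\fp .
\]
The Riemann Hypothesis (RH) in this setting is Weil's theorem, see \cite[Chapters 5 and 9]{Rosen}. It gives
\begin{equation}\label{eq:Weil}
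\left|\psi_K(k)-q^k-1\right|\leq 2gq^{k/2},\qquad |\psi(k,\chi)|\leq(2g-2)q^{k/2},
\end{equation}
so that
\begin{equation}\label{eq:logL}
\log L(s,\chi)=\sum_{k=1}^\infty\frac{\psi(k,\chi)}{kq^{ks}},\qquad \sigma>\tfrac12 .
\end{equation}

The field $F:=\F_q(x)$ has $\psi_F(k)=q^k+1$ and $\zeta_F(s)=(1-q^{-s})^{-1}(1-q^{1-s})^{-1}$. A general field may have far more small primes than $F$, and then $L(1,\chi)$ can be large for that reason alone. We exclude this. Let $E(k):=q^{k/2+k^{9/10}}$, and call $K$ \emph{nearly rational} if
\begin{equation}\label{eq:nr}
\psi_K(k)=q^k+1\quad\text{for } k\leq\sqrt{\log_q g},\qquad
\left|\psi_K(k)-q^k-1\right|\leq E(k)\quad\text{for all } k\geq1 .
\end{equation}
Unlike \eqref{eq:Weil}, the last bound does not involve $g$. If $g\to\infty$ through nearly rational fields, then $\zeta_K(s)/\zeta_F(s)\to1$ uniformly in every half-plane $\sigma\geq\sigma_0>1/2$. Thus $L(s,\chi)$ is an Euler product of order one with unimodular coefficients, taken over a system of primes about as regular as the rational primes under RH.

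\subsection{On the sharpness of upper and lower bounds}
In 1928, Littlewood \cite{Littlewood} deduced from RH for a Dirichlet $L$-function of conductor $\tau$ that
\begin{equation}\label{eq:Littlewood}
\frac{(1+o(1))\zeta(2)}{2e^{\gamma}\log\log\tau}\leq|L(1,\chi)|\leq(2e^{\gamma}+o(1))\log\log\tau .
\end{equation}
For $1/2<\sigma<1$, Carneiro and Chandee \cite{CC} treated $\zeta(s)$, and Paloj\"arvi and Simoni\v{c} \cite[Theorem 3]{PS} treated the functions $\mathcal L$ in the Selberg class with a polynomial Euler product. For a product of order one and analytic conductor $\tau$, the main term of their bound for $\pm\log|\mathcal L(s)|$ is
\begin{equation}\label{eq:PS}
\mathcal M(\sigma,\tau):=\frac12\left(1+\frac{2\sigma-1}{\sigma(1-\sigma)}\right)\frac{(\log\tau)^{2-2\sigma}}{\log\log\tau}.
\end{equation}
Behind both estimates is the fact that RH controls the primes beyond $(\log\tau)^2$, while the smaller primes are estimated trivially.

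Probabilistic models predict that only the primes up to $(\log\tau)^{1+o(1)}$ can be aligned. Accordingly, it is conjectured that the factor $2$ in \eqref{eq:Littlewood} can be replaced by $1$, see \cite{MV,GS1,GS2}, and the exponent $2-2\sigma$ in \eqref{eq:PS} by $1-\sigma$, see \cite{Montgomery}. The known $\Omega$-results reach the conjectured leading terms on the $1$-line, and recent work on either side has concerned lower order terms; see \cite{AMMP,DYZZ}, and \cite{Lumley,AB} for quadratic characters of $F$. With the recently announced proof of RH for Dirichlet $L$-functions (see \cite{RH}; we do not use it), this gap is the main thing left open by \eqref{eq:Littlewood}.

Over function fields, consequences of RH are known to be sharp in some other cases. Hermitian curves and the related curves of van der Geer and van der Vlugt \cite{GV1} attain \eqref{eq:Weil} in a suitable degree, and Ulmer \cite{Ulmer} found elliptic curves which attain the analogous bound for the rank. For number fields, Fiori \cite{Fiori} showed that the exponent $2$ is needed for the least prime in Chebotarev's theorem. However, a single degree $k\asymp\log g$ with $|\psi(k,\chi)|\ll q^k$ changes $\log L(1,\chi)$ by only $o(1)$. To reach Littlewood's constants one needs an extreme bias in almost all degrees up to $2\log_qg$ at once. The closest construction we know which controls all degrees up to a given size is Stirpe's \cite{Stirpe}, of curves without points of small degree. It reaches degree $\log_qg+O(1)$, which is half of the required range.

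In this paper we cover the whole range, with both signs. We conclude that the analogues of \eqref{eq:Littlewood}, and of \eqref{eq:PS} close to the $1$-line, give the true extreme values for characters of nearly rational fields. The field $K$ varies in our examples. We do not decide the conjectures for $\zeta(s)$, for Dirichlet $L$-functions, or for a fixed function field. The examples do show that RH, the functional equation, a bounded Euler product and a regular system of primes are together not enough to remove the factor $2$.

The method starts from the identity $\Tr\Phi(\alpha,\alpha^{q^a})=\Tr\Phi(\alpha^{q^b},\alpha)$ for $\alpha\in\F_{q^{a+b}}$, which also underlies \cite{GV1}, and from fibre products of Artin--Schreier covers as in \cite{GV2}. We add three ingredients. First, we write all degrees in $(N/2,N]$ as sums $a+b$ using only about $N^{2/3}$ summands, so that the fibre product has degree $q^{o(N)}$. Second, an identity in degree $2k$ normally persists in degree $k$, which would prevent $\chi$ from being close to $-1$ in both. We give $\Phi$ poles along graphs of Frobenius, so that the covers ramify at the primes where this conflict would arise. Third, random choices and one further cover make the field nearly rational.

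Section~\ref{sec:main} contains the statements. Section~\ref{sec:char} collects facts on abelian characters of $F$, and Section~\ref{sec:aux} introduces the auxiliary functions. Sums over primes are estimated in Section~\ref{sec:primes}, and the proofs are completed in Section~\ref{sec:proofs}.

\subsection{Notation}
Implied constants may depend on $q$. We write $\gamma$ for Euler's constant, $\ord_2$ for the $2$-adic valuation, and
\[
\kappa:=\operatorname*{Res}_{s=1}\zeta_F(s)=\frac{1}{(1-1/q)\log q}.
\]
The letter $P$ denotes a prime of $F$, possibly $\infty$, with residue field $\F_P$. The number of such primes of degree $k$ is $\pi(k)$, so that $k\pi(k)=q^k+O(q^{k/2})$. The degree of $f\in F$ is the degree of its divisor of poles, and $f'=\mathrm df/\mathrm dx$. Finally, $\eM(y):=\exp(2\pi\ie y/M)$.

\section{The main results}\label{sec:main}

We state the consequences for $L$-functions first, and then the general theorem from which they follow.

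\subsection{Results on the $1$-line}

\begin{theorem}\label{thm:one}
Let $K$ run over the nearly rational function fields over $\F_q$, and $\chi$ over the characters of $K$. Then, as $\tau\to\infty$,
\[
\limsup\frac{|L(1,\chi)|}{\log\log\tau}=2e^{\gamma}\kappa,\qquad
\liminf|L(1,\chi)|\log\log\tau=\frac{\zeta_F(2)}{2e^{\gamma}\kappa},
\]
and, for either sign,
\[
\limsup\frac{\pm\Re\,(L'/L)(1,\chi)}{\log\log\tau}=2 .
\]
\end{theorem}

The first two constants are those of \eqref{eq:Littlewood}, where the residue of $\zeta(s)$ is $1$.

\subsection{Results in the critical strip}

\begin{theorem}\label{thm:strip}
Suppose that $\tau\to\infty$, $\sigma\to1$ and $(1-\sigma)\log\log\tau\to\infty$. Then
\[
|\log L(\sigma+\ie t,\chi)|\leq(1+o(1))\mathcal M(\sigma,\tau)
\]
for all characters of nearly rational fields. Conversely, for either sign there is a sequence of such characters, independent of $\sigma$ and with $\tau\to\infty$, along which
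\[
\log|L(\sigma,\chi)|=(\pm1+o(1))\mathcal M(\sigma,\tau),
\]
provided that also $1-\sigma=o\left((\log\log\tau)^{-3/4}\right)$. For fixed $\sigma\in(1/2,1)$, the same sequences satisfy $\log|L(\sigma,\chi)|=\pm(\log\tau)^{2-2\sigma+o(1)}$.
\end{theorem}

\subsection{Characters with prescribed values}

\begin{theorem}\label{thm:main}
Let $N$ be a power of $8$ which is sufficiently large in terms of $q$, and let $M$ be a power of $p$ with $p\leq M\leq N^3$. Let $c(k)\in\Z/M\Z$ depend only on $\ord_2k$, and put $\varepsilon_k:=\eM(kc(k))$. Then there are a nearly rational field $K$ and a character $\chi$ of $K$ of order $M$ with the following properties.
\begin{enumerate}[(i)]
\item The genus satisfies $\log_qg=N/2+O(N^{3/4})$.
\item For $k\leq N^{3/4}$, the field $K$ has exactly $\pi(k)$ primes of degree $k$, and $\chi(\fp)=\varepsilon_k$ for each of them.
\item We have $\psi(k,\chi)=\varepsilon_kq^k+O(E(k))$ for $k\leq N$, and $\psi(k,\chi)=O(E(k))$ for $k>N$.
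\item If $c=0$, then $\chi(\fp)=1$ for every prime of degree at most $N$.
\end{enumerate}
\end{theorem}

By \eqref{eq:Weil}, every character satisfies $\chi(\fp)\neq1$ for some $|\fp|\ll(\log\tau)^2$, which is the analogue of Ankeny's bound. Parts (i) and (iv) show that the exponent is optimal.

\begin{corollary}
There are characters of nearly rational fields, with $\tau\to\infty$, such that $\chi(\fp)=1$ whenever $|\fp|\leq(\log\tau)^{2-o(1)}$.
\end{corollary}

\section{Abelian characters of $\F_q(x)$}\label{sec:char}

Let $M=p^\nu$, and let $\mathcal X$ be the additive group of continuous homomorphisms from the absolute Galois group of $F$ to $\Z/M\Z$. If $\theta\in\mathcal X$ is unramified at $P$, then $\theta(P)$ denotes its value at Frobenius. The constant field extension gives an everywhere unramified $\delta\in\mathcal X$ with $\delta(P)=\deg P$.

A finite subgroup $H\subset\mathcal X$ corresponds to an abelian extension $K_H/F$ of degree $|H|$. Let $H_P$ consist of the elements of $H$ which are unramified at $P$. The number of primes of $K_H$ above $P$ with residue degree one is
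\begin{equation}\label{eq:nH}
n_H(P)=\sum_{\theta\in H_P}\eM(\theta(P))\in\{0,|H_P|\}.
\end{equation}
The prime $P$ is totally ramified if and only if $H_P=0$.

Let $W_\nu$ denote Witt vectors of length $\nu$, let $[f]=(f,0,\dots,0)$ be the multiplicative Teichm\"uller lift, and let $\Tr\colon W_\nu(\F_P)\to W_\nu(\F_p)=\Z/M\Z$ be the trace. It is surjective, and $\Tr[y^p]=\Tr[y]$. Artin--Schreier--Witt theory attaches a character $\langle\mathbf f\rangle\in\mathcal X$ to each $\mathbf f=(f_0,\dots,f_{\nu-1})\in W_\nu(F)$. For $f\in F$ we abbreviate $\langle[f]\rangle$ to $\langle f\rangle$. We use the following known facts; see \cite{KW,Thomas} for (a)--(c), and \cite[Theorem 1]{KHC} for (d).

\begin{lemma}\label{lem:ASW}
\begin{enumerate}[(a)]
\item If no $f_j$ has a pole at $P$, then $\langle\mathbf f\rangle$ is unramified at $P$ and $\langle\mathbf f\rangle(P)=\Tr\mathbf f(P)$.
\item If $d\geq1$ and every $f_j$ has at most a pole of order $d$ at $P$, then the conductor exponent of $\langle\mathbf f\rangle$ at $P$ is at most $p^{\nu-1}d+1\leq Md$.
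\item The character $(M/p)\langle\mathbf f\rangle$ is the Artin--Schreier character of $f_0$, which is additive in $f_0$. If it is unramified at $P$, then $f_0=y^p-y+z$ with $y,z$ in the completion at $P$ and $z$ integral.
\item If $Z\in W_\nu(\F_P)$ is non-zero, then $\left|\sum_{u\in\F_P}\eM(\Tr(Z[u]))\right|\leq M|P|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:indep}
Let $f_1,\dots,f_n\in F$ have poles at $P$ of distinct orders $d_1,\dots,d_n$. Assume one of the following:
\begin{enumerate}[(a)]
\item all $d_i$ are prime to $p$;
\item $P\neq\infty$, all $d_i$ exceed $2$, and each $f_i'$ has a pole of order exactly $d_i$ at $P$.
\end{enumerate}
Then $\sum_il_i\langle f_i\rangle$ is ramified at $P$ for every non-zero $(l_i)\in(\Z/M\Z)^n$.
\end{lemma}

\begin{proof}
Suppose that the sum is unramified. After multiplying by a power of $p$, we may assume that $l_i=(M/p)\bar l_i$ with $\bar l_i\in\F_p$ not all zero. The function $f=\sum_i\bar l_if_i$ has a pole of order $d=\max\{d_i:\bar l_i\neq0\}$. By Lemma~\ref{lem:ASW}(c), $f=y^p-y+z$ with $z$ integral. Hence $y$ has a pole of order $d/p$, which is impossible in case (a). In case (b), $f'=z'-y'$ has a pole of order at most $d/p+1<d$, whereas the hypothesis gives order $d$.
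\end{proof}

\section{The auxiliary functions}\label{sec:aux}

From now on, $N$, $M$ and $c$ are as in Theorem~\ref{thm:main}. Put
\[
h:=N^{1/3},\qquad k_0:=N^{3/4},\qquad k_1:=N/2+h^2 .
\]
Thus $h$ is a power of $2$, and $h^2\log^2N=o(k_0)$. A degree $k$, or a prime of $F$ of that degree, is called \emph{small} if $k\leq k_0$, \emph{medium} if $k_0<k\leq k_1$, and \emph{large} if $k_1<k\leq N^2$.

\subsection{Definition of the functions}

\begin{lemma}\label{lem:blocks}
There are at most $h^2$ pairs $(A_i,B_i)$ of non-empty sets of integers, with $\sum_i(|A_i|+|B_i|)\ll h^2\log N$, such that the following hold.
\begin{enumerate}[(a)]
\item The map $(i,a,b)\mapsto a+b$, where $a\in A_i$ and $b\in B_i$, is a bijection onto the integers in $(N/2,N]$. The number $\ord_2(a+b)$ depends only on $i$.
\item We have $A_i\subset[N/5,N/2]$ and $B_i\subset[N/5,k_1]$. Each of these sets has diameter at most $h^2$, and $0<b-a\leq2h^2$ for $a\in A_i$, $b\in B_i$.
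\end{enumerate}
\end{lemma}

\begin{proof}
For each integer $n\in[h/2,h)$ put $m=nh^2/2$, and take the pairs
\begin{align*}
A&=\{m-h+\mu:0<\mu<h,\ \ord_2\mu=v\}, & B&=\{m+h+\lambda h:0\leq\lambda<h\} &&(0\leq v<\log_2h),\\
A&=\{m-h\}, & B&=\{m+h+\lambda h\} &&(1\leq\lambda\leq h).
\end{align*}
Their sums $nh^2+\lambda h+\mu$ and $nh^2+\lambda h$ cover the integers in $(nh^2,(n+1)h^2]$ exactly once. In a pair of the first kind, every sum has valuation $v$. The remaining assertions follow from $N/4\leq m\leq N/2-h^2/2$.
\end{proof}

Let $c_i$ be the common value of $c(a+b)$ for $a\in A_i$, $b\in B_i$. Let $\mathcal R$ be the set of indices $(i,r)$ with $r\in A_i$ or $-r\in B_i$, and put $\Gamma:=M^{|\mathcal R|}$. Then
\begin{equation}\label{eq:Gamma}
\log\Gamma\ll N^{2/3}\log^2N .
\end{equation}

We next fix some exponents, whose only purpose is to keep the orders of poles distinct. Let $\rho$ be the power of $p$ in $[N,pN)$, and let $Y:=q^{2h^2}$. Choose integers $d_{i,j}\in[1,N^2]$, for all $i$ and $1\leq j\leq h^2$, which are distinct and prime to $p$. Choose integers $y_i,z_i\in[Y,2Y]$ which are prime to $p$ and all distinct modulo $\rho$. This is possible, because at most $N^{4/3}$ numbers of the first kind and $2N^{2/3}$ of the second are needed.

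Let $\Pi$ be the product of the monic irreducible polynomials of small degree. The function $w:=x+1/\Pi$ has a simple pole at every small prime, including $\infty$, and no other pole. Let $U_i,V_i\in\F_q[x]$ be independent, uniformly random polynomials of degree less than $2N^2$, and define
\[
u_i:=w^{y_i}+U_i,\qquad v_i:=w^{z_i}+V_i,\qquad
\Phi_i(X,Z):=u_i(X)v_i(Z)\prod_{j=1}^{h^2}\left(X-Z^{q^j}\right)^{-\rho d_{i,j}} .
\]
For $a\in A_i$ and $b\in B_i$ put
\begin{align}
f_{i,a}&:=\Phi_i\left(x,x^{q^a}\right)=u_iv_i^{q^a}\prod_{j=1}^{h^2}\left(x-x^{q^{a+j}}\right)^{-\rho d_{i,j}},\label{eq:fa}\\
f_{i,-b}&:=\Phi_i\left(x^{q^b},x\right)=u_i^{q^b}v_i\prod_{j=1}^{h^2}\left(x^{q^{b-j}}-x\right)^{-\rho q^jd_{i,j}},\label{eq:fb}
\end{align}
and let $\omega_{i,r}:=\langle f_{i,r}\rangle$ for $(i,r)\in\mathcal R$. Since $\deg w\ll q^{k_0}$, we have
\begin{equation}\label{eq:deg}
\deg f_{i,r}\leq q^{N/2+O(k_0)} .
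\end{equation}

\subsection{Ramification}
For $k>k_0$, call $(i,r)\in\mathcal R$ \emph{$k$-singular} if $k\mid r+j$ for some $1\leq j\leq h^2$, and \emph{$k$-regular} otherwise. This depends only on $r\bmod k$, and there is at most one such $j$. If $(i,r)$ is $k$-regular, then $f_{i,r}$ has no pole of degree $k$. Since $0<|r+j|\leq k_1$, all indices are $k$-regular when $k>k_1$. Call a medium prime \emph{good} if none of the functions $u_i,v_i,u_i',v_i'$ vanishes there.

\begin{lemma}\label{lem:ram}
\begin{enumerate}[(a)]
\item At a small prime, the functions $f_{i,r}$ have poles whose orders are distinct, prime to $p$ and greater than $1$.
\item At a good medium prime of degree $k$, the character $\sum l_{i,r}\omega_{i,r}$ is unramified if and only if $l_{i,r}=0$ for all $k$-singular $(i,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a small prime, $u_i$ and $v_i$ have poles of orders $y_i$ and $z_i$. The product in \eqref{eq:fa} or \eqref{eq:fb} has a valuation which is divisible by $\rho$ and is $O(N^4q^{|r|+h^2})=o(Yq^{|r|})$. Also $\rho\mid q^{|r|}$. So $f_{i,a}$ has a pole of order $(1+o(1))z_iq^a$, congruent to $y_i$ modulo $\rho$. Likewise $f_{i,-b}$ has a pole of order $(1+o(1))y_iq^b$, congruent to $z_i$. The residue modulo $\rho$ determines $i$ and the sign of $r$, and then the size determines $r$. This proves (a).

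Let $P$ be a good medium prime of degree $k$, and suppose that $k\mid r+j$. Then $f_{i,r}$ has a pole at $P$ of order $\rho d_{i,j}$ if $r>0$, and of order $\rho q^jd_{i,j}$ if $r<0$. The order determines $i$, $j$ and the sign of $r$. It therefore determines $r$, since $A_i$ and $B_i$ have diameter less than $k$. All factors in \eqref{eq:fa} and \eqref{eq:fb} but one are $p$-th powers, so $f_{i,r}'/f_{i,r}$ equals $u_i'/u_i$ or $v_i'/v_i$, a unit at $P$. Now (b) follows from Lemmas~\ref{lem:indep}(b) and~\ref{lem:ASW}(a).
\end{proof}

\subsection{Values at primes}
Let $P$ be a medium or large prime of degree $k$, and let $\alpha\in\F_P$ be the class of $x$. For $k$-regular $(i,r)$, Lemma~\ref{lem:ASW}(a) gives
\begin{equation}\label{eq:value}
\omega_{i,r}(P)=\Tr\left[\Phi_i\left(\alpha,\alpha^{q^r}\right)\right].
\end{equation}
For $r=-b$ we used here that $\Phi_i(\alpha^{q^b},\alpha)=\Phi_i(\alpha,\alpha^{q^{-b}})^{q^b}$. The right-hand side of \eqref{eq:value} depends only on $i$ and $r\bmod k$.

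The next lemma is the reason for the poles of $\Phi_i$.

\begin{lemma}\label{lem:relation}
Let $a\in A_i$ and $b\in B_i$. Suppose that $k\mid a+b$ and that $(i,a)$ is $k$-regular. Then $\omega_{i,a}(P)=\omega_{i,-b}(P)$ and $c_i=c(k)$.
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:value}. If $(a+b)/k$ were even, then $j=(b-a)/2$ would be an integer in $[1,h^2]$ with $k\mid a+j$, and $(i,a)$ would be $k$-singular. Hence $\ord_2(a+b)=\ord_2k$.
\end{proof}

Let $\Lambda_k$ be the group of vectors $\mathbf l=(l_{i,r})\in(\Z/M\Z)^{\mathcal R}$ supported on the $k$-regular indices, and let $\mathbf e_{i,r}$ denote the unit vectors. Call $\mathbf l\in\Lambda_k$ \emph{degenerate} if, for each $i$, the sum of the $l_{i,r}$ over each residue class of $r$ modulo $k$ is zero. A class contains at most one element of $A_i$ and one of $-B_i$. So the degenerate vectors are generated by the differences $\mathbf e_{i,a}-\mathbf e_{i,-b}$ with $a,b$ as in Lemma~\ref{lem:relation}.

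\begin{lemma}\label{lem:bias}
If $\mathbf l\in\Lambda_k$ is not degenerate, then
\[
\left|\E\,\eM\Big(\sum l_{i,r}\omega_{i,r}(P)\Big)\right|\leq2q^{h^2-k/2}.
\]
\end{lemma}

\begin{proof}
The expectation factors over $i$, so it suffices to treat one $i$ at which degeneracy fails. The values $u=u_i(\alpha)$ and $v=v_i(\alpha)$ are independent and uniform in $\F_P$. Modulo $k$, the sets $A_i$ and $-B_i$ lie in two arcs of length $h^2$. Their elements therefore have representatives in a single interval $[r_0,r_0+k/2+h^2]$, of length less than $k$. Collecting terms in \eqref{eq:value}, we obtain
\[
\sum_rl_{i,r}\omega_{i,r}(P)=\Tr\left(Z(v)[u]\right),\qquad
Z(v)=\sum_{r_0\leq r\leq r_0+k/2+h^2}m_r\left[\beta_rv^{q^r}\right],
\]
where the $m_r\in\Z/M\Z$ are not all zero, and the $\beta_r\in\F_P^\times$ do not depend on $u,v$.

Write $m_r=p^\ell m_r'$ with $\ell<\nu$ and some $m_r'$ prime to $p$. If $Z(v)=0$, then $\sum_rm_r'[\beta_rv^{q^r}]$ is not a unit, so $\sum_rm_r'\beta_rv^{q^r}=0$ in $\F_P$. This is a non-trivial polynomial equation for $v^{q^{r_0}}$ of degree at most $q^{k/2+h^2}$. Thus $Z(v)=0$ with probability at most $q^{h^2-k/2}$. If $Z(v)\neq0$, the average over $u$ has modulus at most $Mq^{-k/2}\leq q^{h^2-k/2}$ by Lemma~\ref{lem:ASW}(d).
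\end{proof}

\section{Sums over primes}\label{sec:primes}

Fix a monic irreducible polynomial $P_*$ of degree $D:=q^{k_1+2}$, and let
\[
\mathcal V:=\{U/P_*:U\in\F_q[x],\ \deg U\leq D\}.
\]
The evaluation map $\mathcal V\to\bigoplus_{P\in S}\F_P$ is onto for every set $S$ of primes other than $P_*$ of total degree at most $D$. The small and medium primes have total degree at most $2q^{k_1}\leq D-2N^2$. Hence we may prescribe the values of an element of $\mathcal V$ at any of these primes. If it is chosen uniformly subject to those conditions, then its values at large primes are uniform and pairwise independent.

\subsection{The first extension}
For each small or medium prime $P$, of degree $k$ say, fix an element of $W_\nu(\F_P)$ with trace $kc(k)$. Let $\boldsymbol\phi=(\phi_0,\dots,\phi_{\nu-1})\in\mathcal V^\nu$ be uniformly random subject to taking these values, independently of the $U_i$ and $V_i$. Put $\xi:=\langle\boldsymbol\phi\rangle$. Then $\xi$ is unramified outside $P_*$, its value at a large prime is uniform in $\Z/M\Z$, and
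\begin{equation}\label{eq:xi}
\xi(P)=kc(k)\qquad\text{if } k=\deg P\leq k_1 .
\end{equation}

Let $H_0\subset\mathcal X$ be generated by the characters
\[
\theta_{i,a}:=\omega_{i,a}+c_i\delta-\xi\quad(a\in A_i),\qquad
\theta_{i,-b}:=\omega_{i,-b}\quad(b\in B_i).
\]
Away from $P_*$, the characters $\theta_{i,r}$ and $\omega_{i,r}$ agree on inertia. By Lemmas~\ref{lem:ram}(a) and~\ref{lem:indep}(a), the $\theta_{i,r}$ form a basis of $H_0$ over $\Z/M\Z$, so $|H_0|=\Gamma$. In the situation of Lemma~\ref{lem:relation} we have
\begin{equation}\label{eq:key}
\theta_{i,a}(P)-\theta_{i,-b}(P)=kc(k)-\xi(P).
\end{equation}
Put $\Delta:=N^2\Gamma q^{h^2}$.

\begin{proposition}\label{prop:first}
The $U_i$, $V_i$ and $\boldsymbol\phi$ can be chosen so that $\phi_0$ has a pole at $P_*$ and
\begin{align}
\sum_{\deg P=k}n_{H_0}(P)&\geq\tfrac12\pi(k) &&(k_0<k\leq k_1),\label{eq:P1}\\
\sum_{\deg P=k}n_{H_0}(P)&=\pi(k)+O\left(\Delta q^{k/2}\right) &&(k_1<k\leq N^2),\label{eq:P2}\\
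\sum_{\deg P=k}n_{H_0}(P)\eM(\xi(P))&=O\left(\Delta q^{k/2}\right) &&(N<k\leq N^2).\label{eq:P3}
\end{align}
\end{proposition}

\begin{proof}
For a medium or large prime $P$ of degree $k$, let
\[
T_P:=\sum_{\mathbf l\in\Lambda_k}\eM\Big(\sum l_{i,r}\theta_{i,r}(P)\Big),\qquad\text{so that}\quad 0\leq T_P\leq\Gamma .
\]
By \eqref{eq:nH} and Lemma~\ref{lem:ram}(b), we have $n_{H_0}(P)=T_P$ if $P$ is large, or medium and good. By Lemma~\ref{lem:bias}, applied with $\boldsymbol\phi$ fixed, the non-degenerate vectors contribute $O(\Gamma q^{h^2-k/2})$ to $\E T_P$, and also to $\E(T_P\eM(\xi(P)))$.

Suppose that $P$ is medium. Each degenerate vector, including $0$, contributes $1$ to $T_P$ by \eqref{eq:key} and \eqref{eq:xi}. Since $U_i$ and $V_i$ are uniform modulo $P^2$, each of $u_i,v_i,u_i',v_i'$ vanishes at $P$ with probability $q^{-k}$. Let $X_P=T_P$ if $P$ is good, and $X_P=0$ otherwise. Then $X_P\leq n_{H_0}(P)$, and by \eqref{eq:Gamma},
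\[
\E X_P\geq1-O\left(\Gamma q^{h^2-k/2}\right)-4h^2\Gamma q^{-k}\geq\tfrac34 .
\]

Suppose that $P$ is large, and let $X_P=T_P$. Since $k>N/2$, the condition $k\mid a+b$ means $k=a+b$. If $k\leq N$, then by Lemma~\ref{lem:blocks}(a) the degenerate vectors are the multiples of a single $\mathbf e_{i,a}-\mathbf e_{i,-b}$. The non-zero multiples contribute nothing to $\E T_P$, by \eqref{eq:key} and the uniformity of $\xi(P)$. If $k>N$, only $0$ is degenerate. Therefore $\E X_P=1+O(\Gamma q^{h^2-k/2})$ in both cases, and $\E(X_P\eM(\xi(P)))=O(\Gamma q^{h^2-k/2})$ for $k>N$.

For medium $P$, the variable $X_P$ depends only on the $U_i,V_i$ modulo $P^2$. For large $P$, the variables $X_P$ and $\xi(P)$ depend only on the $U_i,V_i$ modulo $P$ and on $\boldsymbol\phi(P)$. For a fixed degree these data are pairwise independent, because the product of two of the moduli has degree at most $2N^2$. So each of the sums $\sum_{\deg P=k}X_P$ and $\sum_{\deg P=k}X_P\eM(\xi(P))$ has variance at most $\Gamma^2q^k$. By Chebyshev's inequality, it differs from its mean by more than $N^2\Gamma q^{k/2}$ with probability at most $N^{-4}$. There are at most $2N^2$ such sums, and $N^2\Gamma q^{k/2}\leq\pi(k)/4$ for $k>k_0$. Hence \eqref{eq:P1}--\eqref{eq:P3} hold with probability $1-o(1)$.

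Finally, $\phi_0$ has a pole at $P_*$ unless it is constant. The latter has probability $o(1)$, since the value of $\phi_0$ at a large prime is uniform.
\end{proof}

We fix such a choice.

\subsection{Removing the surplus primes}
The field $K_{H_0}$ may have too many primes of medium degree. One more extension corrects this.

\begin{proposition}\label{prop:second}
There is $f\in\mathcal V$ such that the group $H$ generated by $H_0$ and $\eta:=(M/p)\langle w+f\rangle$ has order $p\Gamma$, every small prime is totally ramified in $K_H$, and
\begin{align}
\sum_{\deg P=k}n_H(P)&=\pi(k)+O\left(\Delta q^{k/2}\right) &&(k_0<k\leq N^2),\label{eq:Q1}\\
\sum_{\deg P=k}n_H(P)\eM(\xi(P))&=O\left(\Delta q^{k/2}\right) &&(N<k\leq N^2).\label{eq:Q2}
\end{align}
\end{proposition}

\begin{proof}
For every $f\in\mathcal V$, the function $w+f$ has a simple pole at each small prime. The first two assertions thus follow from Lemmas~\ref{lem:ram}(a) and~\ref{lem:indep}(a). At a medium or large prime $\eta$ is unramified, so by \eqref{eq:nH} we have $n_H(P)=pn_{H_0}(P)$ if $\eta(P)=0$, and $n_H(P)=0$ otherwise.

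Let $k$ be medium. By \eqref{eq:P1}, the numbers $pn_{H_0}(P)\in[0,p\Gamma]$ with $\deg P=k$ have sum at least $\pi(k)$. Adding primes one at a time, we find a set $S_k$ over which their sum is within $p\Gamma$ of $\pi(k)$. Prescribe the values of $f$ at the primes of degree $k$ so that $\eta(P)=0$ exactly for $P\in S_k$. This gives \eqref{eq:Q1} for medium $k$.

Choose $f$ uniformly subject to all these conditions. For large $P$, the events $\eta(P)=0$ are pairwise independent and have probability $1/p$. The sums in \eqref{eq:Q1} and \eqref{eq:Q2} therefore have the sums in \eqref{eq:P2} and \eqref{eq:P3} as their means, and have variance at most $p^2\Gamma^2q^k$. Chebyshev's inequality finishes the proof as before.
\end{proof}

\section{Proofs of the results from Section~\ref{sec:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K:=K_H$, with $H$ from Proposition~\ref{prop:second}. Its full constant field is $\F_q$, because $\infty$ is totally ramified.

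\emph{The character.} The restriction of $\xi$ to the absolute Galois group of $K$ is unramified at the primes not above $P_*$. It coincides with the restriction of $\omega_{i,a}+c_i\delta$, since $\theta_{i,a}\in H$, and so it is unramified above $P_*$ as well. By class field theory it defines a character $\chi$ of the divisor class group, with
\begin{equation}\label{eq:chi}
\chi(\fp)=\eM(\xi(P))^{\deg\fp/\deg P}\qquad\text{for }\fp\mid P,\ P\neq P_* .
\end{equation}
Suppose that $\chi^l$ is trivial on the classes of degree zero. Then $l\xi-l'\delta\in H$ for some $l'$. This character is unramified at $\infty$, hence zero, and so $l\xi$ is unramified at $P_*$. As $\phi_0$ has a simple pole there, Lemma~\ref{lem:ASW}(c) forces $M\mid l$. Thus $\chi$ is a character of $K$ in our sense, and it has order $M$.

\emph{Its values.} The small primes are totally ramified, so (ii) follows from \eqref{eq:xi} and \eqref{eq:chi}. More generally, we claim that
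\begin{equation}\label{eq:forced}
\chi(\fp)=\varepsilon_k\qquad\text{if }\fp\mid P\text{ and }\deg\fp=\deg P=k\leq N .
\end{equation}
For $k\leq k_1$ this is again \eqref{eq:xi}. For $k_1<k\leq N$, write $k=a+b$ as in Lemma~\ref{lem:blocks}(a). Since $n_H(P)>0$, both $\theta_{i,a}(P)$ and $\theta_{i,-b}(P)$ vanish, and \eqref{eq:key} gives the claim.

If $c=0$, then \eqref{eq:xi} and \eqref{eq:chi} give $\chi(\fp)=1$ whenever $\deg P\leq k_1$. Any other $\fp$ of degree at most $N$ has $\deg\fp=\deg P$, because $k_1>N/2$. So (iv) follows from \eqref{eq:forced}.

\emph{The genus.} The conductor of a linear combination of characters divides the product of their conductors. By Lemma~\ref{lem:ASW}(b), \eqref{eq:deg} and the choice of $D$, the conductor $\mathfrak f(\theta)$ of each $\theta\in H$ has degree at most $q^{N/2+O(k_0)}$. The conductor--discriminant formula and \eqref{eq:Gamma} give
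\begin{equation}\label{eq:genus}
2g-2=-2|H|+\sum_{\theta\in H}\deg\mathfrak f(\theta)\leq q^{N/2+O(k_0)} .
\end{equation}

\emph{The sums over primes.} For $k\leq k_0$, part (ii) gives $\psi_K(k)=q^k+1$ and $\psi(k,\chi)=\varepsilon_kq^k+O(q^{k/2})$.

Let $k_0<k\leq N^2$. Since $\sum_{\fp\mid P}\deg\fp\leq|H|\deg P$, the primes lying above some $P$ with $\deg P\leq k/2$ contribute $O(\Gamma q^{k/2})$ to $\psi_K(k)$ and to $\psi(k,\chi)$. All other primes in these sums have $\deg\fp=\deg P=k$. By \eqref{eq:Q1}, \eqref{eq:Q2} and \eqref{eq:forced}, we find that, up to an error $O(N^2\Delta q^{k/2})$, the sum $\psi_K(k)$ equals $q^k+1$, while $\psi(k,\chi)$ equals $\varepsilon_kq^k$ for $k\leq N$ and $0$ for $k>N$. This error is at most $E(k)$, because
\[
\log(N^2\Delta)\ll N^{2/3}\log^2N,\qquad k^{9/10}>N^{27/40},\qquad \tfrac{27}{40}>\tfrac23 .
\]

For $k>N^2$ we have $2g\leq q^N\leq q^{\sqrt k}$ by \eqref{eq:genus}, and the same bounds follow from \eqref{eq:Weil}.

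This proves (iii). It also proves \eqref{eq:nr}, since $\sqrt{\log_qg}\leq k_0$. Finally, $q^N/2\leq|\psi(N,\chi)|\leq2gq^{N/2}$, which together with \eqref{eq:genus} gives (i).
\end{proof}

We now define two sequences of characters, by letting $N\to\infty$ in Theorem~\ref{thm:main}. For $\chi_+$, take $M=p$ and $c=0$. For $\chi_-$, take $M\in[N^2,N^3]$, and let $c(k)$ be the class of $\lfloor M/2^{1+\ord_2k}\rfloor$. As $k/2^{1+\ord_2k}$ is half of an odd integer, the character $\chi_\pm$ satisfies
\begin{equation}\label{eq:pm}
\varepsilon_k=\pm1+O(1/N)\quad(k\leq N),\qquad N\log q=2\log\log\tau+O\left(N^{3/4}\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that $K$ has $\pi(k)$ primes of each degree $k\leq y$, where $y\to\infty$. Then
\begin{equation}\label{eq:short}
\sum_{k\leq y}\frac{\psi(k,\chi)}{kq^k}=-\sum_{\deg\fp\leq y}\log\left(1-\frac{\chi(\fp)}{|\fp|}\right)+o(1),
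\end{equation}
because the two sums differ by $\ll\sum_{d\leq y}q^{d-\max\{2d,y\}}\ll q^{-y/2}$. The same computation with $\psi_F(k)=q^k+1$ gives Mertens' formulae
\begin{equation}\label{eq:Mertens}
\prod_{\deg P\leq y}\left(1-\frac1{|P|}\right)^{-1}\sim e^{\gamma}\kappa y\log q,\qquad
\prod_{\deg P\leq y}\left(1+\frac1{|P|}\right)\sim\frac{e^{\gamma}\kappa y\log q}{\zeta_F(2)} .
\end{equation}

Let $K$ be nearly rational, $y=\sqrt{\log_qg}$ and $n=\lfloor2\log_qg\rfloor$, so that $n\log q\sim2\log\log\tau$. Consider \eqref{eq:logL} at $s=1$. The terms with $k>n$ contribute $O(1/n)$ by \eqref{eq:Weil}. Those with $y<k\leq n$ contribute at most $\log(n/y)+o(1)$ in modulus, by $|\psi(k,\chi)|\leq\psi_K(k)$ and \eqref{eq:nr}. With \eqref{eq:short} and \eqref{eq:Mertens}, we obtain
\[
\frac{(1+o(1))\zeta_F(2)}{e^{\gamma}\kappa n\log q}\leq|L(1,\chi)|\leq(1+o(1))e^{\gamma}\kappa n\log q .
\]
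In the same way, $(L'/L)(1,\chi)=-\log q\sum_k\psi(k,\chi)q^{-k}$ has modulus at most $n\log q+O(1)$.

For $\chi_\pm$, use \eqref{eq:short} with $y=k_0$. Parts (ii) and (iii) of Theorem~\ref{thm:main} and \eqref{eq:pm} give
\[
\log L(1,\chi_\pm)=-\sum_{\deg P\leq k_0}\log\left(1\mp\frac1{|P|}\right)\pm\log\frac N{k_0}+o(1),\qquad
\frac{L'}{L}(1,\chi_\pm)=\mp N\log q+O(1).
\]
By \eqref{eq:Mertens} and \eqref{eq:pm}, all the preceding bounds are attained asymptotically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Put $S(n,\sigma):=\sum_{k\leq n}q^{k(1-\sigma)}/k$. If $\sigma\to1$ and $n(1-\sigma)\to\infty$, then comparison with a geometric series gives
\begin{equation}\label{eq:S}
S(n,\sigma)\sim\frac{q^{n(1-\sigma)}}{(1-\sigma)n\log q}\to\infty .
\end{equation}

Let $K$ be nearly rational and $n=\lfloor2\log_qg\rfloor$. Using \eqref{eq:nr} for $k\leq n$ and \eqref{eq:Weil} for $k>n$ in \eqref{eq:logL}, we get
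\[
|\log L(s,\chi)|\leq S(n,\sigma)+O\left(1+\frac{q^{n(1-\sigma)}}{n}\right)=(1+o(1))S(n,\sigma).
\]
Since $q^n\asymp(\log\tau)^2$, and the coefficient in \eqref{eq:PS} is asymptotic to $1/(2(1-\sigma))$, we have $S(n,\sigma)\sim\mathcal M(\sigma,\tau)$. This proves the upper bound.

By Theorem~\ref{thm:main}(iii) and \eqref{eq:pm}, we have, uniformly for $\sigma\geq\sigma_0>1/2$,
\[
\log L(\sigma,\chi_\pm)=\left(\pm1+O(1/N)\right)S(N,\sigma)+O_{\sigma_0}(1).
\]
If $1-\sigma=o(N^{-3/4})$, then $q^{N(1-\sigma)}\sim(\log\tau)^{2-2\sigma}$ by \eqref{eq:pm}, and \eqref{eq:S} gives $S(N,\sigma)\sim\mathcal M(\sigma,\tau)$. If $\sigma\in(1/2,1)$ is fixed, then $S(N,\sigma)\asymp_\sigma q^{N(1-\sigma)}/N=(\log\tau)^{2-2\sigma+o(1)}$.
\end{proof}

\end{document}
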